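# A Rado theorem for sums and products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which triangular systems of homogeneous polynomials are monochromatic for a positive proportion of inputs in every finite colouring of $\mathbb F_p$. This settles the question for all systems of monomials, linear forms and irreducible multilinear forms that include their variables. In particular, any partition regular family of sums and any partition regular family of products occur together in one colour.

## 1. Introduction and notation

Rado [20] characterised the linear systems that have a monochromatic solution in every finite colouring of $\mathbb N$. Taking logarithms, his theorem also deals with purely multiplicative systems. For decades the test case for combining the two was a question of Hindman.

**Question 1.** Does every finite colouring of $\mathbb N$ contain a monochromatic set $\{x,y,x+y,xy\}$?

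Green and Sanders [11] solved the version over prime fields.

**Theorem 1.1** (Green–Sanders). *For each $r$ there is $c_r>0$ such that, in any $r$-colouring of $\mathbb F_p$, the set $\{x,y,x+y,xy\}$ is monochromatic for at least $c_rp^2$ pairs $(x,y)$.*

Moreira [18] then found $\{x,x+y,xy\}$ in $\mathbb N$. Over $\mathbb Q$, Bowen and Sabok [3] found all four terms, and Alweiss [1] all subset sums and subset products of $k$ numbers. A preprint of OpenAI [19] obtains the latter configuration in $\mathbb N$, answering Question 1. These theorems concern particular patterns. Behind them lies a more general problem (compare the introduction of [18]).

**Question 2.** What replaces Rado's criterion for systems involving both addition and multiplication?

We answer Question 2 over prime fields for a large class of systems.

Give the variables $x_1,\dots,x_k$ positive integer weights $w_1,\dots,w_k$; the main case is $w_i=1$. A *form* is a non-zero $P\in\mathbb Q[x_1,\dots,x_k]$ that is homogeneous of some degree $d_P\geq1$ for these weights. A *pattern* is a finite set $\mathcal P$ of forms containing $x_1,\dots,x_k$. Write $\mathcal M$ for the set of monomials, with coefficient $1$, in $\mathcal P$.

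We call $\mathcal P$ *triangular* if every $P\in\mathcal P\setminus\mathcal M$ has the shape
$$P=A(x_1,\dots,x_{j-1})\,x_j+B(x_1,\dots,x_{j-1}),\qquad A,B\neq0,$$
and different members with the same $j$ have different ratios $B/A$. The condition on ratios is automatic for non-proportional irreducible forms. The monomials are unrestricted.

A subspace $V\subset\mathbb Q^I$ is *Rado* if there are $v^{(1)},\dots,v^{(m)}\in V$ such that, for each $i\in I$, the sequence $v_i^{(1)},\dots,v_i^{(m)}$ has a first non-zero term and that term is $1$. This is Rado's columns condition for the equations defining $V$. A family of polynomials $(Q_i)_{i\in I}$ is *Rado* if the span of the vectors $(Q_i(t))_{i\in I}$, $t\in\mathbb Q^k$, is Rado. Equivalently, the system of all linear relations among the $Q_i$ is partition regular.

Our criterion has a multiplicative part and an additive part.

- **(M)** The variables can be ordered so that, in each member of $\mathcal M$, the first variable present has exponent $1$.
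- **(A)** For every $s$ there are non-zero rationals $\lambda_1,\dots,\lambda_s$ such that the family $(\lambda_eP^e)_{P\in\mathcal P,\,1\leq e\leq s}$ is Rado.

The order in (M) need not be related to the order in the definition of triangularity.

**Theorem 1.2.** *Let $\mathcal P$ be a triangular pattern in $k$ variables.*

1. *Suppose that (M) and (A) hold. Then for every $r$ there is $c>0$ such that, for all large $p$ and every $r$-colouring of $\mathbb F_p$, the set $\{P(x):P\in\mathcal P\}$ is monochromatic for at least $cp^k$ points $x\in\mathbb F_p^k$.*
2. *Suppose that (M) or (A) fails. Then for some $r$ and all large $p$ there is an $r$-colouring of $\mathbb F_p$ with only $O(p^{k-1})$ such points.*

In the first case we call $\mathcal P$ *regular*.

The criterion is decidable. Powers of pairwise non-proportional polynomials are linearly independent beyond an explicit exponent [21], so once (M) holds, (A) need only be checked for one computable $s$. For that $s$ it is a finite problem in linear algebra.

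Condition (A) holds, with all $\lambda_e=1$, if after an invertible linear change of variables every member of $\mathcal P$ has leading coefficient $1$ in some monomial order. Indeed, the coefficient vectors of the family $(P^e)$, listed in decreasing order, serve as the $v^{(l)}$. The linear forms in a Rado family are pairwise non-proportional, and in suitable coordinates they have lexicographic leading coefficient $1$. So do their products. This gives the following.

**Corollary 1.3.** *Let $\mathcal L$ be a Rado family of linear forms and $\mathcal M$ a family of monomials satisfying (M), each finite and containing $x_1,\dots,x_k$. Then $\mathcal L\cup\mathcal M$ is regular.*

No compatibility between the two families is needed. For instance,
$$\{x+jy:0\leq j\leq n\}\cup\{x^jy:0\leq j\leq n\}$$
is regular for every $n$, and the case $n=1$ is Theorem 1.1.

For $n\geq2$ this cannot be deduced from an integer analogue, because that analogue is false. To see this, give $1$ its own colour, and colour the larger integers so that $a,b$ differ in colour whenever $a/b\in[2,100]$ or $\log a/\log b\in[2,3]$. If $y$ and $x+2y$ share a colour then $x>y$, and then $x$ and $x^2y$ do not.

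Another example is $x_1,\dots,x_k$ together with all their elementary symmetric polynomials. Thus a positive proportion of split polynomials $\prod_i(T+x_i)$ have the $x_i$ and all non-leading coefficients in one colour.

The powers in (A) matter. For rational $a\ne0$ consider
$$x,\quad y,\quad z,\quad u,\quad xz+yu,\quad xu-yz,\quad a(xz-yu),\quad a(xu+yz).$$
These forms are linearly independent. The last four, $P_1,\dots,P_4$, parametrise the quadric $a^2P_1^2+a^2P_2^2=P_3^2+P_4^2$. This is the only relation among powers, since the quadric divides no diagonal form of higher degree. The pattern is therefore regular exactly when $a=\pm1$.

The proof gives no explicit value for $c$. Part 2 holds for all patterns, but we do not know what the criterion should be without triangularity.

In §2 we prove the inequalities that control our counts, and in §3 we introduce the structured objects that govern them. In §4 we deduce part 1 from a regularity lemma, a counting lemma and a Ramsey lemma, a division taken from [11]. These are proved in §§5–7, and part 2 is proved at the end of §6.

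*Notation.* Fix a sequence of primes tending to infinity and a non-principal ultrafilter. Let $K$ be the ultraproduct of the fields $\mathbb F_p$, and let $\mathbb E$ denote integration against Loeb measure. Functions are bounded and real-valued. We represent a measurable function on $K^n$ by an ultralimit of uniformly bounded functions. Averages are then limits of finite averages, and Fubini's theorem applies.

A non-zero polynomial vanishes on a null set, and a non-constant polynomial pushes the measure forward to one of bounded density. We ignore the null set $K\setminus K^*$ when convenient. The additive and multiplicative Gowers seminorms are written $U^d(K)$ and $U^d(K^*)$. We assume $k\geq2$, part 1 being trivial otherwise.

## 2. Counting patterns

Applying the Cauchy–Schwarz inequality $n$ times gives the following standard fact.

**Lemma 2.1.** *Let $Z$ be an ultraproduct of finite abelian groups with internal subgroups $B_1,\dots,B_n$, and let $g_l$ be invariant under $B_l$. If $\mathbb E\,Fg_1\cdots g_n\neq0$, then*
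$$\mathbb E_{h_1\in B_1,\dots,h_n\in B_n}\mathbb E_{z\in Z}\prod_{\omega\in\{0,1\}^n}F(z+\omega\cdot h)\neq0.$$

*Counting products.* Call monomials $M_1,\dots,M_b$ *separated* if each has some exponent equal to $1$ and their exponent vectors are pairwise non-proportional. Under (M), the family $\mathcal M$ is separated.

**Lemma 2.2.** *If $M_1,\dots,M_b$ are separated and $\|g_j\|_{U^b(K^*)}=0$ for some $j$, then $\mathbb E_x\prod_lg_l(M_l(x))=0$.*

*Proof.* Apply Lemma 2.1 in $(K^*)^k$ with $F=g_j\circ M_j$ and the subgroups $\ker M_l$, $l\neq j$. Each $M_j(\ker M_l)$ has finite index in $K^*$. The resulting average is therefore at most a constant times
$$\mathbb E_{h\in(K^*)^{b-1}}\Big|\mathbb E_y\prod_\omega g_j(yh^\omega)\Big|\leq\|g_j\|_{U^b(K^*)}^{2^{b-1}}=0.\qquad\square$$

*Counting sums and products.* Say that $\Phi:K^2\to\mathbb R$ has *order $s'$* if every finite product of dilates $\Phi(\alpha x,\beta y)$, with $\alpha,\beta\in K^*$, is orthogonal to all $F$ with $\|F\|_{U^{s'+1}(K^2)}=0$.

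**Proposition 2.3.** *Fix integers $w,d_0,\dots,d_m,s'\geq1$ and finitely many pairs of integers $a_l\geq0$, $b_l\geq1$. There is an $s$, depending only on these, with the following property. Let $c_0,\dots,c_m\in K$ with $c_0\notin\{0,c_1,\dots,c_m\}$, let $\Phi$ have order $s'$, and suppose that*
$$\mathbb E_{t,y}\,\Phi(y^wt,y)\prod_lg_l(t^{a_l}y^{b_l})\prod_{i=0}^mf_i\big(y^{d_i}(t+c_i)\big)\neq0.$$
*Then $\|f_0\|_{U^{s+1}(K)}\neq0$.*

*Proof.* Call a finite product $F(t,y)=\prod_if_i(y^{d_i}(t+c_i))$ *clean* if its factor with $i=0$ is the given one and $c_i\neq c_0$ for all $i\neq0$. We refer to the $d_i$ as its degrees and the $c_i$ as its shifts. Each step below produces a new clean product, with boundedly many factors and no new degrees. Constant dilations are absorbed into the functions $f_i$, $i\ne0$.

*Step 1: removing the monomials.* This is the scaling argument of [11, §2]. Apply Lemma 2.1 in $(K^*)^2$ with $B_l=\{(\tau_l^{b_l},\tau_l^{-a_l}):\tau_l\in K^*\}$. At the vertex $\omega$ of the cube, the shift $c_i$ becomes $c_i\prod_l\tau_l^{-b_l\omega_l}$. Since $c_0\ne0$, for almost every $\tau$ this equals $c_0$ only when $(i,\omega)=(0,0)$.

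Fixing a suitable $\tau$, we obtain a clean $F$ and a function $\Phi'$ of order $s'$ with $\mathbb E\,\Phi'(y^wt,y)F(t,y)\neq0$.

*Step 2: removing $\Phi'$.* As a function of $(x,y)=(y^wt,y)$, the product $F$ has non-zero $U^{s'+1}(K^2)$ seminorm. Write the increments in that seminorm as $(\alpha_ly^w,\beta_ly)$. At the vertex $\omega$ the shift $c_i$ becomes
$$\omega\cdot\alpha+c_i(1+\omega\cdot\beta)^w.$$
For almost every $(\alpha,\beta)$ this equals $c_0$ only when $(i,\omega)=(0,0)$. So there is a clean $F$ with $\mathbb EF\neq0$.

*Step 3: removing a degree $d\neq d_0$.* Let $S$ index the factors of degree $d$, and let $F'$ be the product of the others. Put $(u,v)=(y^dt,y^d)$ and
$$F_*(u,v)=\sum_{y^d=v}F'(u/v,y).$$
This function is bounded, and
$$\mathbb EF=\mathbb E_{u,v}F_*(u,v)\prod_{i\in S}f_i(u+c_iv).$$
Apply Lemma 2.1 in $K^2$ with $B_i=\{(-c_ih_i,h_i):h_i\in K\}$, $i\in S$, and write $h_i=\beta_iv$. Now expand each copy of $F_*$. The sum at the vertex $0$ restores the variables $(t,y)$. At any other vertex $\omega$, we evaluate $F'$ at
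$$\Big(\frac{t-\sum_{i\in S}\omega_i\beta_ic_i}{1+\omega\cdot\beta},\ \rho_\omega y\Big)$$
and sum over the roots $\rho_\omega^d=1+\omega\cdot\beta$. For $l\notin S$ the shift $c_l$ becomes
$$c_l+\sum_{i\in S}\omega_i\beta_i(c_l-c_i).$$
Since $F$ is clean, this polynomial in $\beta$ is identically $c_0$ only when $(l,\omega)=(0,0)$. Suitable choices of $\beta$ and the $\rho_\omega$ thus give a clean product of non-zero mean with no factor of degree $d$.

*Step 4.* Repeat Step 3 until only the degree $d_0$ remains. With $\nu(v)=\#\{y:y^{d_0}=v\}$ we then have
$$\mathbb E_{u,v}\,\nu(v)\prod_if_i(u+c_iv)\neq0.$$
The form $u+c_0v$ maps the kernel of $v$, and the kernel of each $u+c_iv$ with $i\ne0$, onto $K$. A last application of Lemma 2.1 shows that a Gowers seminorm of $f_0$ of bounded order is non-zero. $\square$

## 3. Nil-systems and related concepts

In what follows $G$ is a connected, simply connected nilpotent Lie group with Lie algebra $\mathfrak g$ and lattice $\Gamma$. The lattice determines a rational structure on $\mathfrak g$. A *filtration of degree $s$* is a chain of connected rational subgroups $G=G_{(1)}\supset\dots\supset G_{(s+1)}=\{1\}$ with $[G_{(i)},G_{(j)}]\subset G_{(i+j)}$.

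**Definition 3.1.** A *nil-system of degree $s$* on $K^n$ is a map $\xi(z)=\lim_pg_p(z_p)\Gamma$ into a fixed $G/\Gamma$ with a filtration of degree $s$. Here $g_p:\mathbb Z^n\to G$ satisfies
$$\log g_p(z)=\sum_{0<|a|\leq s}z^aX_{a,p},\qquad X_{a,p}\in\log G_{(|a|)},$$
and $g_p\Gamma$ has period $p$ in each variable. We write $\mathcal Z_s$ for the $\sigma$-algebra on $K$ generated by the nil-systems of degree $s$.

A finite tuple of nil-systems of degree $s$ is again one. Composing with a polynomial map of degree $d$ over $K$ that fixes $0$ gives a nil-system of degree $sd$. If the map does not fix $0$, the result is a translate of a nil-system: write the value at $0$ as a bounded element times $\gamma\in\Gamma$, and conjugate by $\gamma$.

We use two known facts.

- **(F1)** *If $\mathbb E(f|\mathcal Z_s)=0$, then $\|f\|_{U^{s+1}(K)}=0$.* This is the inverse theorem of Green, Tao and Ziegler [14], in the periodic form of [17] and [6, Theorem 1.7].
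- **(F2)** *A continuous function of a nil-system of degree $s$ on $K^2$ has order $s$.* This is the usual converse to the inverse theorem, as in [12, §11]. The value $\xi(z)$ is a continuous function of the values $\xi(z+\omega\cdot h)$ with $0\neq\omega\in\{0,1\}^{s+1}$; see [4, §1.1]. One then applies the Stone–Weierstrass theorem and the Gowers–Cauchy–Schwarz inequality.

The next statement, proved in §7, describes the distribution of a nil-system.

**Proposition 3.2** (Baby counting lemma). *For every nil-system $\xi$ there is a unique connected rational subgroup $H\subset G$ such that all values of $\xi$ lie in $H\Gamma/\Gamma$, and the law of $\xi$ is the Haar measure $\mu_H$ on this set.*

We call $H$, or its Lie algebra $\mathfrak h$, the *hull* of $\xi$. The closure of the set of values is $H\Gamma/\Gamma$, which has two consequences. If every value of $\xi'$ is a value of $\xi$, then the hull of $\xi'$ lies in that of $\xi$. Also, a homomorphism taking one lattice into another takes the hull of $\xi$ onto the hull of its image.

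**Definition 3.3.** A nil-system of degree $s$ on $K^n$ is *graded* if there is a rational Lie algebra grading $\mathfrak g=\bigoplus_{0<|a|\leq s}\mathfrak g_a$ such that $X_{a,p}\in\mathfrak g_a$ and $\delta_t\Gamma\subset\Gamma$ for all $t\in\mathbb Z^n$. Here $\delta_t$ is the endomorphism that multiplies $\mathfrak g_a$ by $t^a$.

In this case $\xi(tz)=\delta_t\xi(z)$, with coordinatewise multiplication. Hence $\delta_t\mathfrak h\subset\mathfrak h$ for every $t$, and so
$$\mathfrak h=\bigoplus_a\mathfrak h_a,\qquad\mathfrak h_a=\mathfrak h\cap\mathfrak g_a.\tag{3.1}$$
Substituting non-constant monomials for the variables preserves gradedness, as does forming tuples.

**Lemma 3.4.** *Every nil-system of degree $s$ is a continuous function of a graded one of degree $s$.*

*Proof.* Let $\tilde G$ be the group of maps $t\mapsto\exp\sum_{a\neq0}t^aX_a$ on $\mathbb R^n$ with $X_a\in\log G_{(|a|)}$, graded by $a$. Let $\tilde\Gamma$ consist of the maps taking $\mathbb Z^n$ into $\Gamma$. This subgroup is discrete. For each rational $X_a$ it contains $\exp(qt^aX_a)$ for some integer $q\geq1$, so it is a lattice. It is preserved by the dilations.

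Put $\tilde g_p(z)=(t\mapsto g_p(tz))$. This is $p$-periodic modulo $\tilde\Gamma$, and evaluation at $t=(1,\dots,1)$ recovers $g_p$. $\square$

**Lemma 3.5.** *Let $\psi,\psi_1,\dots,\psi_b$ be $\mathcal Z_s$-measurable.*

1. *If $M_1,\dots,M_b$ are separated, then $\mathbb E_x\prod_j\psi_j(M_j(x))=\prod_j\mathbb E\psi_j$.*
2. *We have $\|\psi-\mathbb E\psi\|_{U^d(K^*)}=0$ for all $d$.*
3. *We have $\mathbb E_y\psi(y^j)=\mathbb E\psi$ for all $j\geq1$.*

*Proof.* For part 1 we may assume, by approximation, that the $\psi_j$ are continuous functions of one graded $\xi$. In the graded system $(\xi(M_j(x)))_j$, different factors have no weight in common. By (3.1) its hull is the product of its projections, which gives the claim.

Part 2 is part 1 for the monomials $yh^\omega$, $\omega\in\{0,1\}^d$. By part 2, $\psi$ is orthogonal to the non-trivial multiplicative characters of order dividing $j$, and part 3 follows. $\square$

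## 4. Structure of the main argument

Let $\mathcal P$ be a triangular pattern satisfying (M) and (A), and put $b=|\mathcal M|$. Let $K=C_1\cup\dots\cup C_r$ be a measurable colouring.

*Regularity lemma.* We first replace the colouring by a fractional colouring of pairs $(u,v)$. Here $u$ carries the additive information about a point and $v$ the multiplicative information.

**Proposition 4.1** (Regularity lemma). *There is a $\sigma$-algebra $\mathcal Y$ on $K^*$ such that $\|f\|_{U^b(K^*)}=0$ if and only if $\mathbb E(f|\mathcal Y)=0$. For every $s$ there are $\mathcal Z_s\otimes\mathcal Y$-measurable functions $a_1,\dots,a_r:K\times K^*\to[0,1]$ with sum $1$ such that*
$$\mathbb E(1_{C_i}|\mathcal Z_s)(u)=\mathbb E_v\,a_i(u,v),\qquad\mathbb E(\psi1_{C_i}|\mathcal Y)(v)=\mathbb E_u\,\psi(u)a_i(u,v)$$
*for all $\mathcal Z_s$-measurable $\psi$.*

*Counting lemma.* In the count of our pattern, the two kinds of information may be sampled independently.

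**Proposition 4.2** (Counting lemma). *There are integers $s$ and $s_P\leq s$, for $P\in\mathcal P\setminus\mathcal M$, such that, with the functions $a_i$ belonging to this $s$,*
$$\mathbb E_x\prod_{P\in\mathcal P}1_{C_i}(P(x))=\mathbb E_{x,x'}\prod_{P\in\mathcal P\setminus\mathcal M}\mathbb E(1_{C_i}|\mathcal Z_{s_P})(P(x))\prod_{M\in\mathcal M}a_i(M(x),M(x')).\tag{4.1}$$

*Ramsey lemma.* Condition (A) enters through the next result, which does not need triangularity. Although (A) refers only to ordinary powers, it excludes every obstruction coming from a nilmanifold.

**Proposition 4.3** (Ramsey lemma). *Let $\mathcal P$ be any pattern satisfying (A). In every finite $\mathcal Z_s$-measurable colouring of $K$, the set $\{P(x):P\in\mathcal P\}$ is monochromatic for a set of $x$ of positive measure.*

The multiplicative counterpart is classical. For a monomial $M=x_1^{m_1}\cdots x_k^{m_k}$ and vectors $\mathbf e=(e_1,\dots,e_k)$, write $M[\mathbf e]=\sum_jm_je_j$.

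**Lemma 4.4.** *There are $n$ and a finite set $E\subset\mathbb Z^n$ with the following property. For every $r$-colouring of $E$ there are linearly independent $e_1,\dots,e_k$ such that the vectors $M[\mathbf e]$, $M\in\mathcal M$, lie in $E$ and have one colour.*

*Proof.* Order the variables as in (M), and let $q$ be the largest exponent in $\mathcal M$. Let $E$ consist of the vectors whose first non-zero entry is $c$ and whose later entries have modulus at most $q'$.

We apply Deuber's theorem on $(m,p,c)$-sets [9], reading vectors as integers in a large base. It gives $n,q',c$ such that every $r$-colouring of $E$ has a monochromatic subset
$$\Big\{e_i+\sum_{j>i}m_je_j:\ 1\leq i\leq k,\ |m_j|\leq q\Big\}.$$
For $i<j$ the vectors $e_i$ and $e_i\pm e_j$ all lie in $E$. This forces the first non-zero entry of $e_j$ to come after that of $e_i$, so the $e_i$ are independent. $\square$

*Proof of Theorem 1.2, part 1.* If the statement fails, there is a sequence of $r$-colourings with $o(p^k)$ monochromatic instances. Their ultraproduct is a colouring of $K$ for which (4.1) vanishes for every $i$. We show that this is impossible.

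For $z\in(K^*)^n$ and $u\in K$, define an $r$-colouring $\kappa_z(u)$ of $E$ by giving $e$ the least $i$ with $a_i(u,z^e)>0$. For each $z$, the map $u\mapsto\kappa_z(u)$ is a finite $\mathcal Z_s$-measurable colouring of $K$. By Proposition 4.3, there is a set of $x$ of positive measure on which the colourings $\kappa_z(P(x))$, $P\in\mathcal P$, coincide.

Apply Lemma 4.4 to this common colouring. There are only finitely many possible outcomes. So for some fixed $\mathbf e$ and $i$, a set of pairs $(x,z)$ of positive measure satisfies
$$a_i(P(x),M(x'))>0\quad\text{for all }P\in\mathcal P,\ M\in\mathcal M,\tag{4.2}$$
where $x'=(z^{e_1},\dots,z^{e_k})$. Since the $e_j$ are independent, $x'$ is uniformly distributed on a subgroup of finite index in $(K^*)^k$. Thus (4.2) holds on a set of pairs $(x,x')$ of positive measure.

Outside a null set, $a_i(u,v)>0$ implies $\mathbb E(1_{C_i}|\mathcal Z_s)(u)>0$. Because $\mathcal Z_{s_P}\subset\mathcal Z_s$, this in turn implies $\mathbb E(1_{C_i}|\mathcal Z_{s_P})(u)>0$ almost everywhere. The right side of (4.1) is therefore positive. $\square$

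## 5. Proof of the regularity lemma

The $\sigma$-algebra $\mathcal Y$ is that of Szegedy [22], and we recall its construction. Let $\pi:(K^*)^b\to K^*$ be the product map. Let $\mathcal W$ be generated by the null sets and by the measurable sets that are independent of some coordinate. Put $\mathcal Y=\{S:\pi^{-1}S\in\mathcal W\}$.

The seminorm $\|f\|_{U^b(K^*)}$ is the box norm of $f\circ\pi$. It vanishes exactly when $\mathbb E(f\circ\pi|\mathcal W)=0$. One direction is the Cauchy–Schwarz inequality. For the other, fix one vertex of the box; the box average is then an average of correlations of $f\circ\pi$ with $\mathcal W$-measurable functions.

Translations by $\ker\pi$ preserve both $\mathcal W$ and $f\circ\pi$, so they preserve $\mathbb E(f\circ\pi|\mathcal W)$. Averaging over them shows that this function factors through $\pi$. It therefore equals $\mathbb E(f|\mathcal Y)\circ\pi$, which proves the first assertion.

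By Lemma 3.5, $\mathbb E(\psi|\mathcal Y)=\mathbb E\psi$ for every $\mathcal Z_s$-measurable $\psi$. In other words, $\mathcal Z_s$ and $\mathcal Y$ are independent. The diagonal map thus identifies $\mathcal Z_s\vee\mathcal Y$ with $\mathcal Z_s\otimes\mathcal Y$, carrying the product measure. Define $a_i$ by
$$\mathbb E(1_{C_i}|\mathcal Z_s\vee\mathcal Y)(u)=a_i(u,u).$$
After a change on a null set, the $a_i$ are non-negative and have sum $1$ everywhere. Both formulae follow from the tower property. $\square$

## 6. Some results in Ramsey theory

We need bounds on nilmanifolds that do not depend on the dimension. They come from the following lemma. The idea of lifting translations to a common nilpotent group, and using recurrence there, appears in the alignment argument of [19].

**Lemma 6.1.** *Given $n,s$ and $\delta>0$, there is $\rho>0$ with the following property. Let $G$ have step at most $s$. Let $H'\subset H\subset G^n$ be connected rational subgroups, with $H'$ projecting onto every factor. If $B=B_1\times\dots\times B_n$ is a product of Borel subsets of $G/\Gamma$ and $\mu_{H'}(B)\geq\delta$, then $\mu_H(B)\geq\rho$.*

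*Proof.* Leibman's theorem [15] states that if measure-preserving transformations $T_1,\dots,T_n$ generate a nilpotent group and $\mu(S)>0$, then $\mu(\bigcap_iT_i^{-m}S)>0$ for some $m\geq1$.

When the step is at most $s$ and $\mu(S)\geq\delta$, one may take $m\leq m_0$ and the measure at least $c$, where $m_0$ and $c>0$ depend only on $n,s,\delta$. Indeed, each example gives an invariant measure on $\{0,1\}^{\Lambda}$, where $\Lambda$ is the free $s$-step nilpotent group on $n$ generators. A weak limit of increasingly bad examples would contradict the theorem.

Given $h\in H$, choose $T_i\in H'$ with the same $i$th coordinate as $h$. If $T_i^m\theta\in B$ for all $i$, then $h^m\theta\in B$. Hence
$$\sum_{m\leq m_0}\mu_{H'}(h^{-m}B)\geq c\qquad\text{for every }h\in H.$$
Choose $X\in\mathfrak h$ whose flow on $H\Gamma^n/\Gamma^n$ is uniquely ergodic [2]. Put $h=\exp(tX)$ and average over $0\leq t\leq R$.

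For each $m$, the averaged translates of $\mu_{H'}$ converge weakly to $\mu_H$ as $R\to\infty$. All of these measures have Haar marginals on $G/\Gamma$. Approximating each $1_{B_i}$ in $L^1$ by continuous functions therefore shows that they converge on $B$. Thus $\mu_H(B)\geq c/m_0$. $\square$

Fix $s$, and put $d=\max_Pd_P$. Let $V$ be the span of the vectors $(P(t)^e)_{P\in\mathcal P,\,e\leq s}$. For $v\in V$ write $v_P=(v_{P,1},\dots,v_{P,s})$. By homogeneity $V=\bigoplus_{D\leq sd}V_D$, where $V_D$ is supported on the pairs $(P,e)$ with $ed_P=D$.

**Lemma 6.2.** *Assume (A). For each $r$ there is a finite set $\Sigma\subset\mathbb Q^*$ with the following property. For every $r$-colouring of $\Sigma^s$ there is $v\in V$ whose rows $v_P$ all lie in $\Sigma^s$ and have one colour.*

*Proof.* By compactness it suffices to treat a colouring $\chi_s$ of $(\mathbb Q^*)^s$. By (A) and Rado's theorem, there is an ultrafilter $q$ on $\mathbb N$ each of whose members contains all the numbers $\lambda_ev_{P,e}$ for some $v\in V$. Define successively
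$$\chi_{e-1}(y_1,\dots,y_{e-1})=\lim_{y\to q}\chi_e(y_1,\dots,y_{e-1},y/\lambda_e),$$
ending with a single colour $\chi_0$.

We choose the components of $v$ in $V_1,V_2,\dots$ in turn, maintaining $\chi_e(v_{P,1},\dots,v_{P,e})=\chi_0$. At stage $D$, each pair $(P,e)$ with $ed_P=D$ requires $\lambda_ev_{P,e}$ to lie in a certain member of $q$. The intersection of these members lies in $q$, so some element of $V_D$ meets all the requirements. $\square$

*Proof of Proposition 4.3.* Outside a set of arbitrarily small measure, the given $r$-colouring agrees with $\chi\circ\xi$, where $\xi$ is graded of degree $s$ and $\chi$ is a Borel $r$-colouring. It therefore suffices to prove, for such colourings, a positive lower bound depending only on $\mathcal P,r,s$.

Let $G$ now denote the hull of $\xi$. Then $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$, and $G$ has step at most $s$. Let $H\subset G^{\mathcal P}$ be the hull of $(\xi(P(x)))_{P\in\mathcal P}$. We must bound below the $\mu_H$-measure of the monochromatic tuples.

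*Elements of $\mathfrak h$.* Put $L=(sd)!$. Let $W$ be the weight $L$ part of the hull of the graded system
$$y\mapsto(\xi(y^j))_{1\leq j\leq Ld}.$$
For $e\leq s$, projection to the coordinate $j=L/e$ gives a rational linear map $\pi_e:W\to\mathfrak g_e$. It is onto, by (3.1) and part 3 of Lemma 3.5.

Let $D\leq sd$, and let $t\in\mathbb Z^k$ be such that all $P(t)$ are integers. Substituting $x_i=t_iy^{w_iL/D}$ gives
$$\xi(P(x))=\delta_{P(t)}\,\xi\big(y^{Ld_P/D}\big).$$
The hull of this tuple lies in $\mathfrak h$. Its weight $L$ part consists of the vectors $(P(t)^{D/d_P}\pi_{D/d_P}Y)_P$ with $Y\in W$. Here an entry is read as $0$ unless $D/d_P\in\{1,\dots,s\}$. The permitted $t$ are Zariski dense, so by linearity
$$\big(v_{P,D/d_P}\,\pi_{D/d_P}Y\big)_{P\in\mathcal P}\in\mathfrak h\qquad(v\in V,\ Y\in W,\ D\leq sd).\tag{6.1}$$

*A finite Ramsey configuration.* Take $\Sigma$ from Lemma 6.2. By Ramsey's theorem, choose $N$ so that every colouring of the $s$-element subsets of $\{1,\dots,N\}$ with $r^{|\Sigma|^s}$ colours has a homogeneous set of size $sd$.

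Let $\mathfrak f$ be the free $s$-step nilpotent Lie algebra on a direct sum $W^{(1)}\oplus\dots\oplus W^{(N)}$ of copies of $W$, and let $F$ be its group. For $I=\{i_1<\dots<i_s\}$ and $\sigma\in\Sigma^s$, define a homomorphism $\phi_{I,\sigma}:F\to G$ as follows. It acts on $W^{(i_e)}$ by $\sigma_e\pi_e$, and it kills the other copies of $W$. Each $\phi_{I,\sigma}$ is rational and onto. Choose a lattice $\Lambda$, compatible with the rational structure of $F$, that all these homomorphisms map into $\Gamma$.

Given $\theta\in F/\Lambda$, colour $I$ by the function $\sigma\mapsto\chi(\phi_{I,\sigma}\theta)$. Let $j_1<\dots<j_{sd}$ be a homogeneous set. Its common colour is an $r$-colouring of $\Sigma^s$, to which we apply Lemma 6.2 to obtain $v\in V$. Put
$$I_P=\{j_{d_P},j_{2d_P},\dots,j_{sd_P}\},\qquad\phi=(\phi_{I_P,v_P})_{P\in\mathcal P}:F\to G^{\mathcal P}.$$
Then the tuple $\phi(\theta)$ is monochromatic. Moreover, $\phi$ maps $W^{(j_D)}$ to the elements (6.1) and kills the other generators. Hence $\phi(F)\subset H$.

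The number of possibilities for $\phi$ is bounded in terms of $\mathcal P,r,s$. So there are a single $\phi$ and a single colour class $B$ of $\chi$ such that $\phi(\theta)\in B^{\mathcal P}$ on a set of measure at least $\delta=\delta(\mathcal P,r,s)>0$. The group $H'=\phi(F)$ projects onto every factor, and $\mu_{H'}(B^{\mathcal P})\geq\delta$. Lemma 6.1 completes the proof. $\square$

*Necessity.* Let $V\subset\mathbb Q^I$ be any subspace, with $I$ non-empty and partitioned into *sorts*. A *rescaling* of $V$ multiplies the coordinates by non-zero rationals that are constant on each sort.

We use the theorem of Davenport, Hindman, Leader and Strauss [8], applied to each choice of signs: *if no rescaling of $V$ is Rado, then $\mathbb Z\setminus\{0\}$ has a finite colouring in which no point of $V$ with non-zero integer coordinates is monochromatic on every sort.*

**Lemma 6.3.** *Suppose that no rescaling of $V$ is Rado. Then there are $r,Q\geq1$ and finitely many integer linear equations, valid on $V$, with the following property. Every $\mathbb Z/N\mathbb Z$ has an $r$-colouring in which each solution $v$ that is monochromatic on every sort has $Qv_i=0$ for some $i$.*

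*Proof.* We induct on the number of sorts. Suppose first that $V$ contains a non-zero vector $v^{(0)}$ that is constant on each sort. Project $V$ to the sorts on which $v^{(0)}$ vanishes; by hypothesis there is at least one. No rescaling of the projection is Rado, since otherwise we could lift the witnessing vectors and put $v^{(0)}$ in front of them. The inductive hypothesis now applies.

If there is no such vector, duality gives a $Q\geq1$ with the following property. For each sort there is an integer equation, valid on $V$, whose coefficients sum to $Q$ on that sort and to $0$ on every other sort. Take these equations together with a set of equations defining $V$.

For $y\in\mathbb Z/N\mathbb Z$, let $\bar y$ be a residue of $Qy$ of least absolute value. Colour $y$ by two pieces of data. The first is the arc containing $y/N$ in a fixed partition of $\mathbb R/\mathbb Z$ into arcs of length at most $\varepsilon$. The second is the colour of $\bar y$ given by [8], with a separate colour for $0$.

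If $v$ is a solution that is monochromatic on every sort, the first group of equations gives $\bar v_i=O(\varepsilon N)$ for all $i$. For small $\varepsilon$ the defining equations then hold for $\bar v$ over $\mathbb Z$. So $\bar v\in V$, and some $\bar v_i$ must be $0$. $\square$

*Proof of Theorem 1.2, part 2.* Suppose that (A) fails for $s$. Apply Lemma 6.3 to the span of the vectors $(P(t)^e)_{P,e}$, sorted by $e$, with $N=p$. If $\chi$ is the resulting colouring, give $y\in\mathbb F_p$ the colour $(\chi(y),\chi(y^2),\dots,\chi(y^s))$. For large $p$, every monochromatic instance has $P(x)=0$ for some $P$. There are $O(p^{k-1})$ such $x$.

Suppose that (M) fails. Then the space $\{(M[t])_{M\in\mathcal M}:t\in\mathbb Q^k\}$ is not Rado. For if it were, we could order the variables by the first witnessing vector in which their coordinates are non-zero. The first non-zero term for $M$ would be the sum of the exponents of its earliest variables, and this sum being $1$ gives (M).

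Apply Lemma 6.3 to this space with one sort, and with $\mathbb Z/N\mathbb Z\cong\mathbb F_p^*$. Give $0$ its own colour. Every monochromatic instance with $x\in(\mathbb F_p^*)^k$ then has $M(x)^Q=1$ for some $M\in\mathcal M$. Again there are $O(p^{k-1})$ instances. $\square$

## 7. The two counting lemmas

We use the following form of the equidistribution theorem of Green and Tao [13, Theorem 8.6 and its erratum], with all side lengths equal. Fix a nilmanifold $H/\Lambda$, a number $n$ of variables, a degree bound and $\delta>0$. Then there are a constant $C$ and a finite set of non-trivial homomorphisms $\eta:H\to\mathbb R$ with $\eta(\Lambda)\subset\mathbb Z$, such that the following holds.

*If $g:\mathbb Z^n\to H$ is polynomial within the degree bound and $g\Lambda$ is not $\delta$-equidistributed on $\{1,\dots,N\}^n$, then for one of these $\eta$ the coefficient of each $\binom za$, $a\ne0$, in $\eta(g(z))$ lies within $CN^{-|a|}$ of an integer.*

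For earlier equidistribution results on periodic nilsequences, see Candela and Sisask [5].

*Proof of Proposition 3.2.* Choose a connected rational subgroup $H$ of least dimension with the following property. For almost all $p$ in the sense of the ultrafilter, the map $g_p\Gamma$ has a lift $\mathbb Z^n\to H$ whose logarithm is a polynomial of bounded degree vanishing at $0$. Call this lift $g_p$, and put $\Lambda=H\cap\Gamma$.

Suppose that the law of $\xi$ is not $\mu_H$. Then for some $\delta>0$ and almost all $p$, the map $g_p\Lambda$ fails to be $\delta$-equidistributed on $\{1,\dots,N\}^n$ whenever $p\mid N$. Letting $N\to\infty$, we find an $\eta$ for which $\eta\circ g_p$ is integer-valued. We may take $\eta$ independent of $p$.

Write $\eta=m\eta_0$ with $\eta_0(\Lambda)=\mathbb Z$. Modulo $1$, the polynomial $\eta_0\circ g_p$ has a period bounded independently of $p$, because $m\eta_0\circ g_p$ is an integer-valued polynomial of bounded degree. It also has period $p$. For large $p$ it is therefore constant modulo $1$, and so integer-valued.

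Pick $\gamma\in\Lambda$ with $\eta_0(\gamma)=1$. Then $g_p(z)\gamma^{-\eta_0(g_p(z))}$ is a lift of the permitted kind with values in $\ker\eta_0$, contradicting minimality. Finally, $H$ is determined by the support of $\mu_H$. $\square$

The main step towards the counting lemma is to identify the part of a nil-system that the monomials can detect. Write $\mathcal M=\{M_1,\dots,M_b\}$. Let $\mathcal B$ be the $\sigma$-algebra on $K^k$ generated by all functions $g(M_j(x))$. Let $\mathcal B_s\subset\mathcal B$ be generated by those for which $g$ is $\mathcal Z_s$-measurable.

**Lemma 7.1.** *If $\Phi$ is measurable with respect to the nil-systems of degree $s$ on $K^k$, then $\mathbb E(\Phi|\mathcal B)$ is $\mathcal B_s$-measurable.*

*Proof.* By approximation we may take $\Phi=F\circ\xi$, with $F$ continuous and $\xi$ graded of degree $s$. Let $H$ be the hull of $\xi$, and put $\Lambda=H\cap\Gamma$.

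Let $T_j=\ker M_j\subset(K^*)^k$. Since $M_j$ has an exponent equal to $1$, the group $T_j$ is parametrised by Laurent monomials in $k-1$ free coordinates. Consider the cube
$$\big(\xi(x\,t_1^{\omega_1}\cdots t_b^{\omega_b})\big)_{\omega\in\{0,1\}^b},\qquad t_j\in T_j.\tag{7.1}$$
Substitute $x_i=z_i\Pi^R$, where $\Pi$ is the product of all the free coordinates and $R$ is large. This preserves the measure and clears the denominators, so (7.1) becomes a graded nil-system. Let $\mathfrak c$ be its hull.

Let $\mathfrak c_j\subset\mathfrak h^2$ be the projection of $\mathfrak c$ to the vertices corresponding to $x$ and $xt_j$. Setting $t_j=1$ shows that $\mathfrak c_j$ contains the diagonal. Hence
$$\mathfrak c_j=\{(X,X'):X-X'\in\mathfrak n_j\}$$
for a graded rational ideal $\mathfrak n_j$ of $\mathfrak h$. Put $N_j=\exp\mathfrak n_j$, $\mathfrak n=\bigcap_j\mathfrak n_j$ and $N=\exp\mathfrak n$. Since all values of a nil-system lie in the orbit of its hull,
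$$\xi(xt_j)=\xi(x)\ \text{ in }H/N_j\Lambda\qquad(x\in(K^*)^k,\ t_j\in T_j).\tag{7.2}$$
Write $F=F'+F''$, where $F'$ is the average of $F$ over $N$-orbits. The lemma follows from two claims.

**Claim A.** *The function $F''\circ\xi$ is orthogonal to all $\mathcal B$-measurable functions.*

We first show that $(X,0,\dots,0)\in\mathfrak c$ for every $X\in\mathfrak n$, where the non-zero entry is at $\omega=0$. We may assume that $X\in\mathfrak h_a$. At the vertex $\omega$, the space $\mathfrak h_{a'}$ has weight $(xt^\omega)^{a'}$. This equals $x^a$ only if $a'=a$ and $x^a$ is a power of $M_j$ for every $j$ with $\omega_j=1$.

As $\mathcal M$ is separated, $x^a$ is a power of $M_j$ for at most one $j$. Take that $j$ if it exists, and any $j$ otherwise. Lift $(X,0)\in\mathfrak c_j$ to $\mathfrak c$. By (3.1), the component of weight $x^a$ of the lift lies in $\mathfrak c$, and this component is $(X,0,\dots,0)$.

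The law of (7.1) is therefore invariant under $N$ acting on the vertex $0$ alone. Since $F''$ has mean zero on $N$-orbits,
$$\mathbb E_{x,t}\prod_\omega F''(\xi(xt^\omega))=0.$$
By Lemma 2.1, $F''\circ\xi$ is orthogonal to every product $\prod_jg_j\circ M_j$. This proves Claim A.

**Claim B.** *The function $F'\circ\xi$ is $\mathcal B_s$-measurable.*

Put $\Lambda^*=\bigcap_jN_j\Lambda$. The group $\Lambda^*/N$ embeds in the lattice $\prod_jN_j\Lambda/N_j$. It is therefore finitely generated, and it consists of rational elements of $H/N$. The dilation $\delta=\delta_{(m,\dots,m)}$ multiplies each $\mathfrak h_a$ by a positive power of $m$. So if $m$ is sufficiently divisible, $\delta$ takes each generator into $N\Lambda/N$, and $\delta\Lambda^*\subset N\Lambda$.

It follows that the image of $\delta\theta$ in $H/N\Lambda$ is determined by the images of $\theta$ in the spaces $H/N_j\Lambda$. By compactness it depends on them continuously. Since $\xi(x)=\delta\xi(x/m)$, the function $F'(\xi(x))$ is a continuous function of the points
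$$\xi(x/m)\in H/N_j\Lambda,\qquad1\leq j\leq b.$$
By (7.2) the $j$th of these depends only on $M_j(x)$. To compute it, we may replace $x$ by the point with entry $M_j(x)$ at a variable of exponent $1$ in $M_j$, and entry $1$ elsewhere. This is an affine substitution, so the result is a continuous function of a nil-system of degree $s$ evaluated at $M_j(x)$. This proves Claim B. $\square$

*Proof of Proposition 4.2.* Write $C=C_i$, $a=a_i$ and $d=\max_Pd_P$.

We first replace $1_C\circ P$ by $\mathbb E(1_C|\mathcal Z_{s_P})\circ P$ for each $P\notin\mathcal M$. We take these forms one at a time, in decreasing order of their last variable. Suppose that the next form is $P_0$, with last variable $x_j$, and that the functions already inserted are $\mathcal Z_{s'}$-measurable.

Put $f_0=1_C-\mathbb E(1_C|\mathcal Z_{s_{P_0}})$. We must show that the average with $f_0$ at $P_0$ vanishes if $s_{P_0}$ is large in terms of $\mathcal P$ and $s'$. By approximation, we may assume that the functions already inserted are continuous functions of nil-systems of degree $s'$.

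Fix the variables after $x_j$, and substitute
$$x_l=y^{w_l}z_l\quad(l<j),\qquad x_j=y^{w_j}t.$$
This does not change the average. For almost every fixed $z$, the factors have the following shapes.

- The product of the factors already treated is a function of $(x_j,y)$ of order $s'd$, by (F2).
- Each monomial, and each untreated form with an earlier last variable, is either constant or a constant multiple of $t^{\alpha}y^{\beta}$ with $\alpha\geq0$ and $\beta\geq1$.
- Each untreated form $P=Ax_j+B$ equals $A(z)\,y^{d_P}\big(t+B(z)/A(z)\big)$. By triangularity, the shifts $B(z)/A(z)$ are non-zero and distinct.

By (F1), $f_0$ and its dilates have vanishing $U^{s_{P_0}+1}(K)$ seminorm. For large $s_{P_0}$, Proposition 2.3 shows that the average over $(t,y)$ is zero, as required.

Choose $s\geq1$ with $s\geq ds_P$ for all $P\notin\mathcal M$. The left side of (4.1) now equals
$$\mathbb E_x\,\Phi(x)\prod_j1_C(M_j(x)),\qquad\Phi=\prod_{P\notin\mathcal M}\mathbb E(1_C|\mathcal Z_{s_P})\circ P,$$
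and $\Phi$ is measurable with respect to the nil-systems of degree $s$ on $K^k$. It remains to prove that
$$\mathbb E_x\,\Phi(x)\prod_j1_C(M_j(x))=\mathbb E_{x,x'}\,\Phi(x)\prod_ja(M_j(x),M_j(x')).\tag{7.3}$$
Neither side changes if $\Phi$ is replaced by $\mathbb E(\Phi|\mathcal B)$, which is $\mathcal B_s$-measurable by Lemma 7.1. By linearity and approximation, we may therefore take $\Phi=\prod_j\psi_j\circ M_j$ with each $\psi_j$ measurable for $\mathcal Z_s$.

By Lemma 2.2 and Proposition 4.1, the left side of (7.3) is then
$$\mathbb E_{x'}\prod_j\mathbb E(\psi_j1_C|\mathcal Y)(M_j(x'))=\mathbb E_{x'}\prod_j\mathbb E_u\,\psi_j(u)\,a(u,M_j(x')).$$
For each fixed $x'$, part 1 of Lemma 3.5 turns the product of averages over $u$ into $\mathbb E_x\prod_j\psi_j(M_j(x))\,a(M_j(x),M_j(x'))$. This is (7.3), and the proof of Theorem 1.2 is complete. $\square$

*Remark.* For linear patterns, the positive proportion in Theorem 1.2 goes back to Frankl, Graham and Rödl [10]. For single nonlinear equations modulo $p$, see [7] and [16].
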